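\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\ppp}{{\mathcal P}}
\newcommand{\fff}{{\mathcal F}}
\newcommand{\rrr}{{\mathcal R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\freq}{\operatorname{freq}}
\newcommand{\cnt}[2]{\#(#1\text{ in }#2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}
\title[Invariant measures for fusion tilings]
{Invariant measures for fusion tilings by counting supertiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frank and Sadun that describes
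the invariant probability measures of a recognizable van Hove fusion
rule by volume normalized, transition consistent sequences of measures
on its supertiles. Infinite local complexity is allowed. Both
directions come from computing the expected number of supertiles with
given types and positions. We use neither the ergodic theorem nor the
case of finite local complexity.
\end{abstract}

\maketitle

\section{Definitions}

A fusion rule assembles tiles into supertiles, these into larger
supertiles, and so on. If the resulting tilings have {\em finite local
complexity} (FLC), meaning finitely many two-tile patches up to
translation, then their invariant measures can be read off from the
matrices that count small supertiles inside large ones \cite{Fusion}.
With {\em infinite local complexity} (ILC) there may be uncountably many
supertiles at each level, and frequency vectors have to give way to
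measures. Frank and Sadun showed that the description survives this
change \cite[Theorem 4.2]{ILC}. Their result is Theorem \ref{main}
below, and our purpose is to prove it more simply.

The idea is to record where a supertile is, as well as what it is. For
an invariant measure, the expected count of $n$-supertiles is then a
product of a measure on types with Lebesgue measure on positions. Volume
normalization says that the origin lies in one $n$-supertile, and
transition consistency says that each $n$-supertile lies in one
$(n+1)$-supertile. These two statements are also just what is needed to
grow a random tiling outward from the origin, which gives the converse.

\subsection{Tiles, patches, and tilings}

Our setting is that of \cite{ILC}. The {\em prototiles} form a compact
metric space $\ppp_0$. Each has a support in $\R^d$, homeomorphic to a
closed ball and varying continuously in the Hausdorff metric. Prototiles
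with the same support are told apart by labels. A {\em tile} is a
translate $P+x$ of a prototile, and $x$ is its {\em control point}, so
the tiles form the space $X_0=\ppp_0\times\R^d$. Geometric terms such as
volume, boundary and covering always refer to supports.

A {\em patch} is a finite set of tiles with disjoint interiors and
connected union. A {\em tiling} is a locally finite set of tiles with
disjoint interiors that covers $\R^d$. Two patches are close if their
tiles can be paired off so that partners are close in $X_0$. Two tilings
are close if they contain close patches that cover $B_r$ for a large
$r$, where $B_r$ is the open ball of radius $r$ about the origin.

Let $[\T]_r$ be the patch of all tiles of $\T$ that meet $B_r$. Since
each tile is the closure of its interior,
\begin{equation}\label{cover}
\text{every patch of $\T$ that covers $B_r$ includes $[\T]_r$.}
\end{equation}
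We fix one representative of each translation class of patches in a
Borel way (for instance, the one whose control points sum to zero), and
call the set of representatives $\fff$. The space of all patches is then
identified with $\fff\times\R^d$.

\subsection{Earlier proofs and related ideas}

The FLC theorem, for primitive rules, is \cite[Theorem 3.4]{Fusion}.
Related descriptions of invariant measures by nested towers appear in
\cite{BBG,CS}. The ILC proof in \cite{ILC} first reduces to ergodic
measures. It gets volume normalization by cutting the supertile sets
into pieces of nearly constant shape. It gets transition consistency and
the frequency formula from the pointwise ergodic theorem, with limits
over the averaging ball, the level and the patch diameter. For the
converse it prescribes the measures of cylinder sets, and refers to
\cite{Fusion} for the check that these define a measure. The theorem is
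restated in \cite{Frank} and applied to substitutions on compact
alphabets in \cite{MRW}. We know of no other proof in this generality.

None of those steps is needed here. The tools that replace them are
borrowed. In stochastic geometry it is standard that the intensity
measure of a stationary tessellation is a product, and that the cell at
the origin is a volume-weighted typical cell \cite[Chapters 4 and
10]{SW}. Our derivation of transition consistency is an instance of the
mass transport principle (see \cite{LT}). Extending consistent data to a
measure on infinite paths is the usual construction for Bratteli
diagrams \cite{BKMS}. Passing from a path to a union of nested
supertiles is known as the Robinson map \cite{JS}, and Schmieding and
Trevi\~no \cite{ST} show, for a class of FLC random substitutions, that
this union almost surely covers $\R^d$. Our contribution is to combine
these ideas so that translation invariance needs no estimate of its own.
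It follows from an inequality between two measures of equal mass.

\subsection{Outline}

Section \ref{sec-fusion} recalls fusion rules and the hypotheses of the
theorem. Section \ref{sec-measures} contains the whole proof. The
Appendix has two short examples, on which the proof does not depend.

\section{Fusion rules and fusion tilings}\label{sec-fusion}

A {\em fusion rule} $\rrr$ is a sequence of compact metric spaces
$\ppp_0,\ppp_1,\ldots$. For $n\ge1$, each $P\in\ppp_n$ is a labeled patch
with a specified partition into translates of members of $\ppp_{n-1}$,
and this partition depends continuously on $P$. An {\em $n$-supertile}
is a translate $P+x$ with $P\in\ppp_n$. Its {\em type} is $P$ and its
control point is $x$, so the $n$-supertiles form the space
$$X_n=\ppp_n\times\R^d.$$
Iterating the partitions divides each $N$-supertile into $n$-supertiles
for every $n\le N$.

Let $\Omega^{(n)}$ consist of the tilings by $n$-supertiles in which
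every patch of $n$-supertiles is a limit of such patches found inside
supertiles of higher level. These spaces are compact and translation
invariant, and $\Omega=\Omega^{(0)}$ is the {\em fusion tiling space}. As
in \cite{ILC}, types that occur in no tiling are discarded. The rule is
{\em recognizable} if all of the subdivision maps
$\Omega^{(n)}\to\Omega^{(n-1)}$, which are continuous surjections, are
injective. We assume this from now on. Each $\T\in\Omega$ then comes from
a unique $\T_n\in\Omega^{(n)}$, which depends continuously on $\T$, and
whose members we call the $n$-supertiles of $\T$.

We make explicit two conventions that are in force in \cite{ILC}.
\begin{itemize}
\item[(A)] Tile boundaries have volume zero. This is used in the proof
of volume normalization there, and the theorem is false without it
(Example \ref{fat}).
\item[(B)] For each $n$ there is a $\delta_n>0$ such that distinct
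$n$-supertiles of a tiling have control points at least $\delta_n$
apart. This says that $\ppp_n$ is trim in the sense of Definition
\ref{trim}, which is arranged in \cite[Section 4.3]{ILC} so that
supertile frequencies can be defined.
\end{itemize}
All measures, and all sets to which they are applied, are Borel.

\subsection{Counting and the transition map}

Let $Z$ be a tiling or a supertile, and let $B$ be a set of patches or a
set of $n$-supertiles. We write $|B\cap Z|$ for the number of members of
$B$ that occur in $Z$, with no translation allowed.\footnote{This is a
Borel function of $Z$. By (B), an open ball of diameter less than
$\delta_n$ holds the control point of at most one $n$-supertile of $Z$,
and that supertile is a continuous function of $Z$ on the open set where
it exists. Countably many balls therefore list the $n$-supertiles of
$Z$, and hence also its patches, by Borel functions.}
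For $I\subset\fff$ or $I\subset\ppp_n$, and for $U\subset\R^d$, put
$$I+U=\{P+x : P\in I,\ x\in U\},\qquad \cnt{I}{Z}=|(I+\R^d)\cap Z|.$$

For $n<N$, the {\em transition map} takes a measure $\rho_N$ on $\ppp_N$
to the measure on $\ppp_n$ given by
$$(M_{n,N}\rho_N)(I)=\int_{\ppp_N}\cnt{I}{P}\,d\rho_N(P).$$
A sequence $\{\rho_n\}$ of measures on the spaces $\ppp_n$ is {\em
transition consistent} if $\rho_n=M_{n,N}\rho_N$ whenever $n<N$. It is
{\em volume normalized} if $\int\Vol(P)\,d\rho_n(P)=1$ for all $n$. Since
volumes are positive, volume normalized measures are $\sigma$-finite.

\subsection{The van Hove property}

Let $(\partial P)^{+r}$ be the set of points within distance $r$ of the
boundary of $P$. The rule is {\em van Hove} if, for each $r>0$,
$$\epsilon_n(r):=\sup_{P\in\ppp_n}
\frac{\Vol\big((\partial P)^{+r}\big)}{\Vol(P)}\longrightarrow0
\qquad\text{as } n\to\infty.$$

\section{Invariant measures}\label{sec-measures}

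\subsection{Intensity and frequency}

Let $\mu$ be a probability measure on $\Omega$, not necessarily
invariant. Its {\em intensity} is the expected count
$$\Lambda_\mu(B)=\int_\Omega|B\cap\T|\,d\mu(\T).$$
This is a measure on the space of patches, and also on each $X_n$. For
every Borel function $g\ge0$ on $X_n$ we have
\begin{equation}\label{campbell}
\int_\Omega\sum_{S\in\T_n}g(S)\,d\mu(\T)=\int_{X_n}g\,d\Lambda_\mu,
\end{equation}
by definition when $g$ is an indicator and by monotone convergence in
general.

\begin{dfn}[\cite{ILC}]\label{trim}
A set $I\subset\fff$ or $I\subset\ppp_n$ is {\em trim} if there is a
nonempty bounded open set $U$ with $|(I+U)\cap\T|\le1$ for all
$\T\in\Omega$. For an invariant $\mu$, its {\em frequency} is
$$\freq_\mu(I)=\frac{\mu\{\T:|(I+U)\cap\T|=1\}}{\Vol(U)}
=\frac{\Lambda_\mu(I+U)}{\Vol(U)}.$$
The restriction of $\freq_\mu$ to subsets of $\ppp_n$ is the $n$th {\em
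supertile frequency measure} of $\mu$.
\end{dfn}

If $I$ is trim, then $U\mapsto\Lambda_\mu(I+U)$ is a measure on $\R^d$
that is finite on bounded sets. If $\mu$ is invariant, then so is this
measure, and it must be a multiple of Lebesgue measure. Thus
\begin{equation}\label{haar}
\Lambda_\mu(I+U)=\freq_\mu(I)\Vol(U)\qquad\text{for all }U\subset\R^d.
\end{equation}

We will identify measures by their intensities, using the following
lemma. It makes no use of the hierarchy.

\begin{lem}\label{determine}
A probability measure $\mu$ on $\Omega$, invariant or not, is determined
by the numbers $\Lambda_\mu(I+U)$ with $I\subset\fff$ trim and $U$
bounded.
\end{lem}

\begin{proof}
By separability, $\fff$ can be partitioned into countably many Borel sets
$I_j$ such that any two patches in $I_j$ can be paired off tile by tile,
with control points less than $\delta_0/2$ apart. If two members of
$I_j+B_{\delta_0/4}$ occur in one tiling, then their paired tiles
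coincide by (B). So each $I_j$ is trim, and $\Lambda_\mu$ is finite on
$I_j+B_r$. A finite measure on a product is determined by its values on
rectangles, so the given numbers determine $\Lambda_\mu$ on all patches.

Let $C_r$ be the set of patches that cover $B_r$ and have only tiles
meeting $B_r$. By \eqref{cover}, the one member of $C_r$ that occurs in
$\T$ is $[\T]_r$. The distribution of $[\T]_r$ is therefore the
restriction of $\Lambda_\mu$ to $C_r$. The Borel maps $\T\mapsto[\T]_r$,
$r\in\N$, separate the points of the compact metric space $\Omega$, so
they generate its Borel sets \cite[Section 14]{Kechris}. Each of these
maps determines the earlier ones, so their distributions determine $\mu$.
\end{proof}

\subsection{The measures on $X_n$ induced by $\{\rho_n\}$}

Given $\sigma$-finite measures $\rho_n$ on $\ppp_n$, put
$$\lambda_n=\rho_n\times\Vol\qquad\text{on }X_n.$$
We need four facts about $\lambda_n$. Each comes from fixing the type $P$
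and integrating over the position $x$.

First, let $I\subset\fff$, or let $I\subset\ppp_n$ with $n<N$. Each copy
of a member of $I$ inside $P\in\ppp_N$ is carried into $I+U$ by a set of
translations of volume $\Vol(U)$. Hence, with $0\cdot\infty=0$,
\begin{equation}\label{count}
\int_{X_N}|(I+U)\cap S|\,d\lambda_N(S)
=\Vol(U)\int_{\ppp_N}\cnt{I}{P}\,d\rho_N(P).
\end{equation}
For $I\subset\ppp_n$ the right side is $(M_{n,N}\rho_N)(I)\Vol(U)$. So
$\{\rho_n\}$ is transition consistent if and only if
\begin{equation}\label{consistent}
\lambda_n(B)=\int_{X_N}|B\cap S|\,d\lambda_N(S)
\qquad\text{for all }n<N\text{ and }B\subset X_n.
\end{equation}

Second, let $X_n(v)$ be the set of $n$-supertiles that contain the point
$v$. Then
\begin{equation}\label{normal}
\lambda_n(X_n(v))=\int_{\ppp_n}\Vol(P)\,d\rho_n(P).
\end{equation}

Third, let $D_n$ be the set of $n$-supertiles in which the origin lies on
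the boundary of a tile. By (A), $\lambda_n(D_n)=0$.

Fourth, let $E_n(r)$ be the set of $n$-supertiles that contain the origin
but do not cover $B_r$. If $P+x\in E_n(r)$, then
$-x\in(\partial P)^{+r}$. So if $\{\rho_n\}$ is volume normalized and
$\rrr$ is van Hove, then
\begin{equation}\label{hove}
\lambda_n(E_n(r))\le\epsilon_n(r)\int_{\ppp_n}\Vol(P)\,d\rho_n(P)
=\epsilon_n(r)\longrightarrow0.
\end{equation}

\subsection{Invariant measures for fusion tilings}

The next lemma passes from supertiles to patches. It does not assume
invariance, so it serves in both directions of the theorem.

\begin{lem}\label{patches}
Let $\rrr$ be van Hove and recognizable, and let $\{\rho_n\}$ be volume
normalized. Suppose that $\mu$ is a probability measure on $\Omega$ with
$\Lambda_\mu=\lambda_n$ on every $X_n$. Then, for all $I\subset\fff$ and
$U\subset\R^d$,
\begin{equation}\label{patchformula}
\Lambda_\mu(I+U)=\Vol(U)\lim_{n\to\infty}
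\int_{\ppp_n}\cnt{I}{P}\,d\rho_n(P).
\end{equation}
\end{lem}

\begin{proof}
If no supertile of $\T$ covers $B_r$, then for every $n$ some member of
$E_n(r)$ occurs in $\T$. The probability of this is at most
$\inf_n\lambda_n(E_n(r))$, which is zero by \eqref{hove}. By
\eqref{cover}, then, for almost every $\T$ each patch of $\T$ lies in
some supertile. For such $\T$,
$$\sum_{S\in\T_n}|(I+U)\cap S|\quad\text{increases to}\quad
|(I+U)\cap\T|\quad\text{as }n\to\infty.$$
By \eqref{campbell} and \eqref{count}, the sum has integral
$\Vol(U)\int\cnt{I}{P}\,d\rho_n$. Monotone convergence gives
\eqref{patchformula}.
\end{proof}

We use Kolmogorov's extension theorem in the following form, which is
\cite[Theorem 6.14]{Kallenberg} applied to the joint distributions of
$(S_0,\ldots,S_n)$. {\em Let $m_n$ be probability measures on Polish
spaces $Y_n$, and let $\pi_n:Y_{n+1}\to Y_n$ be Borel maps that carry
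$m_{n+1}$ to $m_n$. Then there is a random sequence $(S_n)$ such that
$S_n$ has distribution $m_n$ and $S_n=\pi_n(S_{n+1})$ for all $n$.}

\begin{thm}[Frank and Sadun]\label{main}
Let $\rrr$ be a van Hove, recognizable fusion rule.
\begin{enumerate}
\item[(a)] The supertile frequency measures $\{\rho_n\}$ of any
translation-invariant probability measure $\mu$ on $\Omega$ are volume
normalized and transition consistent, and every trim set $I$ of patches
satisfies
\begin{equation}\label{formula}
\freq_\mu(I)=\lim_{n\to\infty}\int_{\ppp_n}\cnt{I}{P}\,d\rho_n(P).
\end{equation}
\item[(b)] Given any volume normalized, transition consistent sequence
$\{\rho_n\}$, exactly one translation-invariant probability measure $\mu$
satisfies \eqref{formula} for all trim sets of patches. The $\rho_n$ are
its supertile frequency measures.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Equation \eqref{haar} says that $\Lambda_\mu=\lambda_n$ on $X_n$. If
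two $n$-supertiles of $\T$ contain the origin, then both belong to $D_n$,
and $\Lambda_\mu(D_n)=0$. So almost every tiling has exactly one
$n$-supertile containing the origin. This means that
$\lambda_n(X_n(0))=1$, which is volume normalization by \eqref{normal}.

Each $n$-supertile of $\T$ lies in exactly one $N$-supertile of $\T$, so
$|B\cap\T|=\sum_{S\in\T_N}|B\cap S|$ for $B\subset X_n$. Integrating with
\eqref{campbell} gives \eqref{consistent}, which is transition
consistency. Lemma \ref{patches} and \eqref{haar} now give
\eqref{formula}.

\smallskip
(b) We begin by building a random tiling. Let $m_n$ be the restriction of
$\lambda_n$ to the closed set $X_n(0)$. By \eqref{normal} it is a
probability measure. For $S\in X_{n+1}(0)$, let $\pi_n(S)$ be the
$n$-supertile of $S$ that contains the origin. Ties occur only on the
null set $D_{n+1}$, and we break them by the lexicographic order of
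control points. For $B\subset X_n(0)$, the count $|B\cap S|$ vanishes off
$X_{n+1}(0)$, and on $X_{n+1}(0)\setminus D_{n+1}$ it is the indicator of
$\pi_n^{-1}B$. So \eqref{consistent} says that $\pi_n$ carries $m_{n+1}$
to $m_n$. Kolmogorov's theorem supplies a random chain of nested
supertiles
$$S_0\subset S_1\subset S_2\subset\cdots$$
in which $S_n$ has distribution $m_n$.

By \eqref{hove}, almost surely every ball $B_r$ is covered by some $S_N$.
For each $n$, the $n$-supertiles of $S_n,S_{n+1},\ldots$ then form a
tiling $\T_n$. Any patch of $\T_n$ lies inside one $S_N$, so
$\T_n\in\Omega^{(n)}$. Subdividing $\T_n$ gives $\T_{n-1}$, so by
recognizability $\T_n$ is the decomposition of $\T:=\T_0$ into
$n$-supertiles. The tiling $\T$ is a measurable function of the chain,
since $[\T]_r$ can be read off from the first $S_N$ that covers $B_r$.
Let $\mu$ be its distribution.

Next we compute the intensity of $\mu$. For $B\subset X_n$, the count
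$|B\cap S_N|$ increases to $|B\cap\T|$ as $N\to\infty$. Enlarging the
domain of integration from $X_N(0)$ to $X_N$ and using
\eqref{consistent}, we get
$$\Lambda_\mu(B)=\lim_{N\to\infty}\int_{X_N(0)}|B\cap S|\,d\lambda_N(S)
\le\lambda_n(B).$$
On the other hand, a tiling covers every point $v$, so
$$\Lambda_\mu(X_n(v))\ge1=\lambda_n(X_n(v)).$$
Together these force $\Lambda_\mu=\lambda_n$ on all subsets of $X_n(v)$.
The sets $X_n(v)$ with $v\in\Q^d$ cover $X_n$, so $\Lambda_\mu=\lambda_n$
on $X_n$.

Lemma \ref{patches} now applies to $\mu$. The right side of
\eqref{patchformula} is unchanged when $U$ is translated, so by Lemma
\ref{determine} the measure $\mu$ equals each of its translates. Thus
$\mu$ is invariant. Its supertile frequency measures are the $\rho_n$
because $\Lambda_\mu=\lambda_n$, and \eqref{patchformula} gives
\eqref{formula}. Finally, an invariant measure that has the same
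frequencies as $\mu$ on all trim sets of patches equals $\mu$, by
\eqref{haar} and Lemma \ref{determine}.
\end{proof}

\subsection{Parameterization of invariant measures}

Theorem \ref{main} makes $\mu\mapsto\{\rho_n\}$ an affine bijection from
the invariant probability measures onto the volume normalized, transition
consistent sequences. This is the parameterization used in \cite{ILC}.

The van Hove property entered the proof only through the limit
$\lambda_n(E_n(r))\to0$, which is an average over types. So for any
recognizable rule, part (b) holds for each volume normalized, transition
consistent sequence that satisfies this limit for all $r$. Badly shaped
supertiles do no harm if they take up a vanishing share of the volume.

\appendix
\section{Examples}

\begin{ex}\label{solenoid}{\em The chain for the dyadic solenoid.}
In \cite[Example 3]{ILC} the $n$-supertiles are intervals $P_n(k)$ of
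length $2^n$, with $n\le k\le\infty$, and $P_{n+1}(k)=P_n(k)P_n(n)$. For
$n\le k<N$, every $N$-supertile contains $2^{N-k-1}$ copies of $P_n(k)$.
Normalization gives $\rho_N$ total mass $2^{-N}$, so consistency forces
$\rho_n(\{P_n(k)\})=2^{-k-1}$, leaving no mass for $P_n(\infty)$. In the
chain of Theorem \ref{main}, independent fair coin tosses decide whether
$S_n$ is the left or the right half of $S_{n+1}$. The chain fails to
cover $\R$ exactly when the tosses are eventually constant. This is the
null event discarded in the proof.
\end{ex}

\begin{ex}\label{fat}{\em Boundaries of positive area.}
The product of two copies of the rule in Example \ref{solenoid} is a
recognizable van Hove rule whose tiles are labeled unit squares. Let
$\gamma$ be an arc of positive area from $(0,0)$ to $(0,1)$ that lies in
$(-\frac14,\frac14)\times(0,1)$ apart from its endpoints, and replace
every vertical tile edge by a translate of $\gamma$. The new rule is
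still recognizable and van Hove. The control points of each tiling still
form a translate of $\Z^2$, but each tile has area $1+\Vol(\gamma)$. Every
invariant probability measure therefore has
$\int\Vol(P)\,d\rho_0=1+\Vol(\gamma)>1$, so convention (A) cannot be
dropped.
\end{ex}

\end{document}
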